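\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Congruent Curvilinear Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We remove the assumption of straight edges from the classification of edge-to-edge tilings of the sphere by congruent pentagons with the edge combination $a^3b^2$, and more generally with no four congruent edges. If some edge is curved, then the tilings are pentagonal subdivision tilings and three kinds of modifications. We also show that every edge-to-edge tiling by congruent curvilinear pentagons is combinatorially equivalent to a tiling by congruent straight pentagons, unless possibly all five edges are copies of one centrally symmetric curve.
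\end{abstract}

\section{Introduction}

Wang and Yan \cite{wy2} proved that the edge-to-edge tilings of the sphere by congruent pentagons with the edge combination $a^3b^2$ are five one-parameter families of pentagonal subdivisions and ten flip modifications. The remaining edge combinations were settled in \cite{ay,awy,cly,gsy,wy1}. These classifications assume that the edges are \emph{straight}, that is, great arcs. Jin, Lu, Wang, Wu and Yan \cite{jlwwy} asked whether curved edges allow essentially different tilings, and showed that for triangles they do not. Curved edges have also been studied for isohedral tilings \cite{gs}, and for polygons so irregular that each side can be glued in only one way \cite{sy}. Here we treat pentagons without either assumption.

A \emph{curvilinear pentagon} $P$ is a closed disk in the unit sphere whose boundary is divided by five distinct \emph{corners} into five piecewise smooth regular arcs, the \emph{sides}. We name them as in Figure \ref{pentagon}:
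\[
X=\alpha\beta,\quad Y=\alpha\gamma,\quad W=\beta\delta,\quad Z=\gamma\epsilon,\quad V=\delta\epsilon.
\]
A \emph{tiling} is an edge-to-edge tiling of the sphere by $f$ copies of $P$, with all vertices of degree $\ge3$. We fix a congruence from $P$ to each tile, so that all corners and sides are labelled. An \emph{S-curve} is a non-straight arc that is preserved by the half turn about its midpoint.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (90:1.1) -- (162:1.1) -- (234:1.1) -- (306:1.1) -- (18:1.1) -- cycle;
\node at (90:0.8) {$\alpha$};
\node at (162:0.8) {$\beta$};
\node at (18:0.8) {$\gamma$};
\node at (234:0.8) {$\delta$};
\node at (306:0.8) {$\epsilon$};
\node at (126:1.2) {$X$};
\node at (54:1.2) {$Y$};
\node at (198:1.25) {$W$};
\node at (-18:1.2) {$Z$};
\node at (270:1.2) {$V$};
\end{tikzpicture}
\caption{Corners and sides of $P$. The sides may be curved.}
\label{pentagon}
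\end{figure}

\begin{theorem}\label{main}
Suppose $P$ has a non-straight side, and no four sides are congruent. Then the tilings are the following:
\begin{enumerate}
\item Pentagonal subdivision tilings, with $f=12,24,60$.
\item Their flower modifications, with $f=12,24,60$.
\item Their ten flip modifications, two with $f=24$ and eight with $f=60$.
\item One rotation modification, with $f=24$.
\end{enumerate}
\end{theorem}

The tilings are described below. The theorem covers the edge combination $a^3b^2$, whether edges are compared by shape, by length, or by the distance between their ends. It also covers $a^2b^2c$ and $a^3bc$. When four sides are congruent, we still determine the labelled combinatorial structure.

\begin{theorem}\label{straight}
Suppose the sides of $P$ are not five congruent S-curves. Then every tiling is carried by a homeomorphism of the sphere, preserving all labels, to a tiling by congruent straight pentagons. In particular, this holds for all pentagons bounded by circular arcs.
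\end{theorem}

The case of five congruent S-curves is not settled here. If $P$ has a non-straight side, then the straight pentagon given by the proof has the edge combination $a^3b^2$ or has four equal edges. The tiling is therefore in the lists of \cite{awy,cly,wy2}, and is not one of the double pentagonal subdivisions of \cite{wy1} with $48$ or $120$ tiles. Earth map tilings do occur, because the $b$-edges of the second earth map tiling in \cite{cly} can be bent into S-curves. So Theorem \ref{main} fails for four congruent sides.

\subsubsection*{Pentagonal Subdivision Tiling}

Let $\{k,m\}=\{3,n\}$, with $n=3,4,5$. Suppose a rotation by $\frac{2}{k}\pi$ about the corner $\alpha$ takes $X$ to $Y$, a rotation by $\frac{2}{m}\pi$ about $\epsilon$ takes $V$ to $Z$, and a half turn reverses $W$. Suppose these generate the rotation group of a Platonic solid, with $P$ as a fundamental domain. The images of $P$ form a \emph{pentagonal subdivision tiling}, with vertices $\alpha^k,\epsilon^m,\beta\gamma\delta$. This is the construction of \cite{wy1} with curved sides allowed. In describing its modifications, we measure angles between tangents.

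\subsubsection*{Flower Modification}

A \emph{flower} is the union of the $k$ tiles at a vertex $\alpha^k$. Suppose $W,V,Z$ are straight and of equal length, and $\delta=\epsilon$. Then a flower is an equilateral $3k$-gon with the repeating angles $\beta+\gamma,\delta,\epsilon$, and has a reflection that exchanges $\delta$ and $\epsilon$. A \emph{flower modification} applies this reflection to any set of flowers.

The modification is invisible if $X,Y$ are straight. If they are curved, it gives many tilings. For $k=3$ and $m=5$, the straight edges form thirty zigzags of the same handedness, and the symmetries of their union are the icosahedral rotations. There are $20$ flowers, and Burnside's formula gives
\[
\tfrac{1}{60}(2^{20}+15\cdot2^{10}+20\cdot2^8+24\cdot2^4)=17824
\]
non-congruent tilings by one pentagon.

\subsubsection*{Flip and Rotation Modifications}

Let $k=3$ and $m=4,5$. The $m$ flowers at a vertex $\epsilon^m$ form a disk $N(\epsilon^m)$, whose boundary has $3m$ edges and the repeating angles $2\epsilon,\delta,\beta+\gamma$.

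Suppose $W,V,Z$ are straight and of equal length, and $2\epsilon$ equals $\delta$ or $\beta+\gamma$. Then the disk has a reflection exchanging the two equal angles (for $m=4$, we exchange $2\epsilon$ and $\delta$). A \emph{flip modification} applies it to one or more non-overlapping disks. As in \cite{wy2}, there are two such tilings for $m=4$, and four for each of the two equalities for $m=5$. The tiling obtained by flipping both halves for $m=4$ is called $T(4\beta^2\gamma^2,2\epsilon^4)$. It is the only one of the ten in which all tiles have the same orientation.

Suppose instead that $m=4$, $\delta=\pi$, and $W,V,Z$ are S-curves congruent by rotations. The tiling is two disks $N(\epsilon^4)$ with a common boundary of twelve edges, and all angles along the boundary are $\pi$. Hence each of these edges is the image of the previous one under the half turn about their common vertex. It follows that the rotation moving one edge forward to the next preserves the whole boundary. Applying it to one disk, in the direction that creates no degree $2$ vertex, gives the \emph{rotation modification}. Combinatorially, this is $T(4\beta^2\gamma^2,2\epsilon^4)$.

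Examples of all four kinds are obtained by slightly bending the edges of the straight tilings in \cite{wy2}.

\subsubsection*{Outline of the Paper}

We cannot simply replace the edges by their chords, because the chords may cross. Instead, we use a curved side to get a linear relation among the numbers of corners at each vertex. Section \ref{basic} develops this and the other basic tools. Section \ref{chord} contains the spherical trigonometry. Section \ref{unbalanced} reduces the problem to tilings in which two corners appear equally often at every vertex, and Section \ref{balanced} analyses these. Section \ref{classification} proves the two theorems. We use the main theorem of \cite{wy2} and do not reprove it.

\section{Basic Technique}
\label{basic}

As in \cite{wy1,wy2}, we write a vertex as the product of its corners. We denote by $\theta_T$ the corner $\theta$ of a tile $T$, and similarly for sides. An edge is $WX$ if it is the side $W$ of one tile and $X$ of the other, and then we say $W$ is \emph{glued} to $X$. We write $\theta|\rho$ for an end of an edge that lies between the corners $\theta,\rho$. We often deduce one end from the other. For example, an edge $WX$ with the end $\beta|\beta$ has the other end $\delta|\alpha$. This is the adjacent angle deduction of \cite{wy1}. We freely rename the corners by the symmetries of Figure \ref{pentagon}.

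An \emph{angle system} assigns real values to the five corners, such that the sum at every vertex is $2\pi$. The angles between tangents form one such system. Following \cite{jlwwy}, we get a system of \emph{positive} values by fixing a small radius and taking $2\pi$ times the proportion of the disk about a corner that lies in $P$. We use this system unless stated otherwise. The following is known from \cite{wy1}.

\begin{lemma}\label{count}
A tiling has $v=\frac32f+2$ vertices, and more than $f$ of them have degree $3$. We have $f\ge12$, with equality only if all vertices have degree $3$. Every angle system satisfies
\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta+\epsilon=(3+\tfrac4f)\pi.
\end{equation}
If $\theta$ is at no degree $3$ vertex, then one of $\theta^3\rho,\theta^4,\theta^5$ is a vertex.
\end{lemma}

\begin{proof}
Euler's formula gives $v$, and summing over the vertices gives \eqref{sum}. If $v_3$ vertices have degree $3$, then $5f\ge4v-v_3\ge3v$, so $v_3\ge f+8$ and $f\ge12$. For the last claim, give $\theta$ weight $1$ and the other corners weight $2$. The total weight is $9f<6v$, so some vertex has weight $\le5$.
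\end{proof}

\subsubsection*{Straight Model}

A \emph{model} for a tiling is a simple straight pentagon, labelled as in Figure \ref{pentagon}, such that its angles form an angle system and any two sides glued in the tiling have equal length.

\begin{lemma}\label{model}
A tiling with a model satisfies the conclusion of Theorem \ref{straight}.
\end{lemma}

\begin{proof}
Glue copies of the model as in the tiling. The result is a closed simply connected surface of constant curvature $1$ without cone points. It is therefore isometric to the unit sphere.
\end{proof}

For $f=12$, the face of the regular spherical dodecahedron is a model. We also use the existence of the following simple straight pentagons. The first two have $|X|=|Y|\ne|W|=|V|=|Z|$, and come from \cite[Sections 4, 5, 7.1]{wy2}. The last two have $|W|=|X|=|Y|=|Z|$, and come from \cite[Section 2]{cly}.
\begin{enumerate}
\item[(M1)] $\alpha=\frac2k\pi$, $\delta=\epsilon=\frac2m\pi$, $\beta+\gamma+\delta=2\pi$, for $\{k,m\}=\{3,4\},\{3,5\}$.
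\item[(M2)] $\alpha=\frac23\pi$, $\epsilon=\frac2m\pi$, $\beta+\gamma+\delta=2\pi$, for $m=4,5$ and for either of the conditions $\delta=2\epsilon$, $\beta+\gamma=2\epsilon$. By the main theorem of \cite{wy2}, the only tilings by these pentagons are the pentagonal subdivision tilings and the ten flip modifications.
\item[(M3)] $\alpha=\frac8f\pi$, $\beta=\gamma=(1-\frac4f)\pi$, $\delta=\epsilon=(\frac12+\frac2f)\pi$, for $f\ge12$ divisible by $4$.
\item[(M4)] $\alpha=\gamma=\frac12\pi$, $\beta=\frac34\pi$, $\delta+\epsilon=\frac32\pi$.
\end{enumerate}

\begin{lemma}\label{exist}
If $\pi>\beta\ge\gamma$ and $\beta+\gamma>\pi$, then there is a simple straight pentagon with these two angles, such that $|W|=|X|=|Y|=|Z|$, $\alpha=\beta$ and $\alpha+\delta+\epsilon=2\pi$.
\end{lemma}

\begin{proof}
Take the triangle $BCM$ with angles $\frac12\beta,\frac12\gamma,\frac12\pi$. Move a point $Q$ from the midpoint of $BC$ along the perpendicular bisector until it reaches $CM$. The angle $\angle BQC$ starts at $\pi$. At the end, comparing the areas of $BQC$ and $BCM$ gives $\angle BQC\le\frac12(\pi+\beta-\gamma)<\beta$. So $\angle BQC=\beta$ for some interior point $Q$.

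Let $A,D,E$ be the reflections of $Q$ in $BC,BM,CM$. Then $M$ is the midpoint of an arc $DE$, and $ABDEC$ is the union of $BCM$ and the reflections of $BQC,BQM,CQM$. Any two of the reflected triangles lie in separate sectors at their common vertex, so the pentagon is simple. Its angles at $A,D,E$ are the three angles at $Q$.
\end{proof}

\subsubsection*{Closed Set of Sides}

A set of sides of $P$ is \emph{closed} if they are glued only to one another. A congruence class of sides is closed, and so is the complement of a closed set. The first part below is the parity lemma of \cite{wy2}.

\begin{lemma}\label{closed}
The following hold in any tiling.
\begin{enumerate}
\item If $\{X,Y\}$ is closed, then the total number of $\beta,\gamma$ at each vertex is even, and a vertex with $\alpha$ and without $\beta,\gamma$ is $\alpha^k$.
\item If two sides form a closed set, then they are adjacent.
\item If $\{V\}$ is closed and two of $\alpha\delta\epsilon,\beta\delta\epsilon,\gamma\delta\epsilon$ are vertices, then $W,X,Y,Z$ are congruent.
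\end{enumerate}
\end{lemma}

\begin{proof}
Around a vertex, the edges change between $\{X,Y\}$ and its complement exactly at $\beta,\gamma$. This gives the first part.

If $\{W,Z\}$ is closed, then for the same reason the total number of $\beta,\gamma,\delta,\epsilon$ at each vertex is even. So each degree $3$ vertex has $\alpha$, and there are at most $f$ of them. This contradicts Lemma \ref{count}.

In the third part, the two sides of $\theta$ at $\theta\delta\epsilon$ are glued to $W$ and $Z$. If $W\cong Z$, then the two vertices show that all four sides are congruent. Otherwise they show $X\cong Z$ and $Y\cong W$. Then $\{X,Z\}$ is closed, contradicting the second part.
\end{proof}

\begin{lemma}\label{standard}
If the vertices are $\alpha^k,\epsilon^m,\beta\gamma\delta$, then all tiles have the same orientation, and the tiling is a pentagonal subdivision tiling.
\end{lemma}

\begin{proof}
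There are no ends $\beta|\beta,\gamma|\gamma,\delta|\delta$. So the edges at $\alpha^k$ are $XY$, those at $\epsilon^m$ are $VZ$, and the rest are $WW$ with ends $\beta|\delta$. Hence adjacent tiles have the same orientation. Take $P$ to be a tile. The congruence from $P$ to its neighbour across a given side is the unique rotation $h$ matching the prescribed sides and corners. The congruence for the corresponding neighbour of any tile $gP$ is then $gh$. So the $f$ congruences form the group generated by these rotations. By \eqref{sum}, we have $\frac2k+\frac2m=1+\frac4f$ and $\{k,m\}=\{3,n\}$ with $n=3,4,5$. The group has more than one axis of order $\ge3$, and is therefore the rotation group of a Platonic solid.
\end{proof}

Call a vertex \emph{mixed} if it has degree $3$, with two corners among $\beta,\gamma$ and one among $\delta,\epsilon$.

\begin{lemma}\label{relabel}
Suppose $\{X,Y\}$ is closed, and each vertex is $\alpha^k$, or is mixed, or consists of $m$ corners among $\delta,\epsilon$. Exchange the labels $\beta\leftrightarrow\gamma$, $\delta\leftrightarrow\epsilon$ in each tile whose $\epsilon$ is at a mixed vertex. Then the vertices become $\alpha^k,\epsilon^m,\beta\gamma\delta$.
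\end{lemma}

\begin{proof}
At a mixed vertex, the side $V$ is glued to $W$ or $Z$, and its other end has two corners among $\delta,\epsilon$. So a tile has at most one of $\delta,\epsilon$ at a mixed vertex. Since there are $f$ mixed vertices, it has exactly one. After the exchange, this one is $\delta$, and the other end of $V$ is $\epsilon|\epsilon$. Hence $V$ is glued to $Z$, and each of the $f$ mixed vertices has $\gamma$. They are therefore all $\beta\gamma\delta$.
\end{proof}

\begin{lemma}\label{nodelta}
Suppose $\{X,Y\}$ is closed, and every vertex with $\beta$ or $\gamma$ is $\alpha\beta\gamma$ or $\beta\gamma\delta$. Then $\delta\epsilon^l$ is not a vertex for $l\ge2$.
\end{lemma}

\begin{proof}
There are no ends $\gamma|\gamma,\gamma|\epsilon$. So each of the $l$ sides $Z$ at $\delta\epsilon^l$ is glued to the side $V$ of another $\epsilon$, or to the side $W$ of $\delta$. Hence the $l-1$ edges $\epsilon|\epsilon$ are $VZ$, and one tile $T$ has $Z_T$ glued to $W$ and $V_T$ glued to $Z$. The other ends of these two edges are $\gamma_T|\beta$ and $\delta_T|\gamma$.

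Thus $\delta_T$ is at $\beta\gamma\delta$, where $W_T$ is glued to $W$. So $\beta_T$ is also at $\beta\gamma\delta$, and the other end of $X_T$ is $\alpha|\alpha$. Then $\alpha_T$ is at $\alpha^k$, and the neighbour of $\gamma_T$ across $Y_T$ is $\beta$ or $\gamma$. Its neighbour across $Z_T$ is $\beta$, a contradiction.
\end{proof}

\subsubsection*{Charge}

An isometry that preserves an arc and fixes both ends fixes the arc pointwise. If the arc is not straight, it is the identity. So a non-straight arc has at most one nontrivial symmetry, which is a half turn exchanging its two banks or a reflection preserving them (compare \cite[Section 2]{jlwwy}).

A \emph{flag} of an arc is a choice of an end and a bank. We can give signs $\pm1$ to the four flags of a non-straight arc, invariantly under its symmetries, such that the two flags at the same end have opposite signs. For an S-curve, the two flags on the same bank then have opposite signs. For any other arc, we let the sign depend on the bank only.

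Let $K$ be a congruence class of non-straight sides of $P$, and transfer the signs from one of them to the others. The \emph{charge} of a corner is the sum of the signs of the inner flags of $K$ at the corner. The two flags at an end of an edge cancel. Therefore \emph{every vertex has total charge $0$}, and by summing over the vertices, so does $P$. In particular, if $|K|$ is odd, then $K$ consists of S-curves.

\section{Chord Pentagon}
\label{chord}

In this section $W,X,Y,Z$ are congruent and $\{V\}$ is closed. Let $A,B,C,D,E$ be the points at $\alpha,\beta,\gamma,\delta,\epsilon$. The distances $DB,BA,AC,CE$ have a common value $a$, and $0<a<\pi$ because the five points are distinct. The \emph{chords} of these four sides are the short great arcs. The side $V$ is glued to itself, so it is straight or an S-curve. Its chord is the great arc from $D$ to $E$ with the same midpoint. The chords may cross.

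Modulo $2\pi$, the angle between the chords at a corner is the angle between the tangents plus one correction for each of the two flags. The correction is $0$ for a straight side. On a non-straight arc, the two flags at one end are not congruent, so we may choose opposite real values for their corrections. The resulting \emph{chord angles} form an angle system, not necessarily positive. We use them throughout this section. Related calculations for straight pentagons are in \cite{cly}.

\begin{lemma}\label{chord1}
If $\alpha\delta^2,\alpha\epsilon^2$ are vertices, then the chord angles satisfy $\beta\equiv\gamma\pmod{2\pi}$.
\end{lemma}

\begin{proof}
At $\alpha\delta^2$, the side $V$ is glued to itself with both ends fixed. So $V$ is straight. By $\delta=\epsilon$, the reflection in its perpendicular bisector exchanges $B,C$. It fixes $A$, which is equidistant from $B$ and $C$.
\end{proof}

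\begin{lemma}\label{chord2}
Suppose every edge $VV$ has the ends $\delta|\epsilon$, and $\alpha\delta\epsilon,\gamma\delta\epsilon$ and one of $\alpha\beta^2,\beta^2\gamma$ are vertices. Then $f<24$ and $f\ne20$.
\end{lemma}

\begin{proof}
The vertices and \eqref{sum} give $\alpha=\gamma=\frac8f\pi$ and $\beta=\pi-\frac12\gamma$. Let $\sigma$ be the rotation by $\beta$ about $B$ taking $D$ to $A$, followed by the rotation by $\gamma$ about $C$ taking $A$ to $E$. By $\alpha+\delta+\epsilon=2\pi$, it reverses the chord of $V$, and is a half turn. The two rotations have the same sense, so the composition formula gives
\[
\cos BC=\cot\tfrac12\beta\cot\tfrac12\gamma=\tfrac12(1-\tan^2\tfrac14\gamma)<\tfrac12.
\]
We also have $\cos BC=\cos^2a+\sin^2a\cos\alpha\ge\cos\alpha$. Hence $\alpha>\frac13\pi$ and $f<24$.

For $f=20$, the formulas give $\cos BC=\frac1{\sqrt5}$ and $\cos a=\pm\frac1{\sqrt5}$. So $B,C$ are adjacent vertices of a regular icosahedron, and $A$ is a common neighbour or the antipode of one. The two rotations are symmetries of the icosahedron, so $D,E$ are its vertices too. The isometry gluing $V$ to itself is the symmetry $\sigma$. Any isometry gluing two other sides takes a non-antipodal pair of vertices of the icosahedron to another pair, and is therefore also a symmetry. So the $32$ vertices of the tiling are among the $12$ vertices of the icosahedron, a contradiction.
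\end{proof}

\begin{lemma}\label{chord3}
If $\alpha\beta\gamma,\alpha\delta^2,\gamma\epsilon^2$ are vertices, then $f<16$.
\end{lemma}

\begin{proof}
The vertices and \eqref{sum} give $\beta=\frac8f\pi$ and $\delta+\epsilon=\pi+\frac12\beta$. At $\alpha\delta^2$, two tiles are mirror images in the great circle containing the straight side $V$. Their interiors are disjoint, so $P$ lies in a closed hemisphere bounded by this circle. The \emph{height} of a point is its inner product with the centre of the hemisphere.

The heights of $B,C$ are $\sin a\sin\delta$ and $\sin a\sin\epsilon$. They are nonzero, since otherwise $\alpha$ or $\gamma$ is a multiple of $2\pi$ and two corners coincide. So they are positive, and modulo $2\pi$ we have
\[
\alpha=2x,\quad\beta=2y,\quad\gamma=2z,\quad\delta=\pi-x,\quad\epsilon=\pi-z,
\]
with $x,y,z>0$ and $x+y+z=\pi$. Suppose $f\ge16$, so that $y\le\frac14\pi$. Put $c=\cos a$ and $t=\frac12(x-z)$.

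Following the path $DBA$, we find that the height of $A$ is
\[
\sin a\,\bigl(c\sin\delta(1-\cos\beta)-\sin\beta\cos\delta\bigr).
\]
The path $ECA$ gives the same expression in $\epsilon,\gamma$. Hence $F_1(c)=F_2(c)\ge0$, where
\[
F_1(c)=\sin y\,(\cos x\cos y+c\sin x\sin y),\quad
F_2(c)=\sin z\,(\cos^2z+c\sin^2z).
\]

For a second equation, represent the motion along a chord of length $a$ by the quaternion $J=e^{\mathbf ia/2}$, and the turn at a corner $\theta$ by $R_\theta=e^{\mathbf k(\pi-\theta)/2}$. Since the chord of $V$ closes the path, the product $R_\delta(JR_\beta J)R_\alpha(JR_\gamma J)R_\epsilon$ has no $\mathbf j$-component. We have $JR_\theta J=e^{\mathbf ia}\sin\frac12\theta+\mathbf k\cos\frac12\theta$. Up to the factor $\pm\sin a$, the component is
\begin{multline*}
\sin z\,\bigl(\cos y\sin(x-t)+c\sin y\cos(x-t)\bigr)\\
-\sin y\,\bigl(\cos z\sin(x+t)+c\sin z\cos(x+t)\bigr).
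\end{multline*}
Dividing by $\sin x=\sin(y+z)$, we get $G(c)=0$, where
\[
G(c)=(2c\sin y\sin z-\cos x)\sin t+\sin(z-y)\cos t.
\]

If $x\le z$, then $t\le0$, and $G(c)\ge G(1)=\cos\frac32y>0$.

If $z<x<\frac12\pi$, then $0<t<\frac12y$ and $\sin(z-y)\ge\cos x>0$. By $F_1(c)\ge0$, we have $c\sin y\ge-\cot x\cos y$. Therefore
\[
\frac{G(c)}{\cos x\cos t}>1-(1+2\cos y)\tan\tfrac12y=1-\frac{\sin\frac32y}{\cos\frac12y}\ge0.
\]

If $x\ge\frac12\pi$, then $F_1(c)\ge0$ implies $c\ge0$. We have $F_1(0)\le0<F_2(0)$ and $F_1(1)=\sin y\sin(2y+z-\frac12\pi)<\sin z=F_2(1)$. Both functions are affine, so $F_1(c)<F_2(c)$.

All three cases are contradictions.
\end{proof}

\section{Unbalanced Tiling}
\label{unbalanced}

Two corners are \emph{balanced} if they appear equally often at every vertex. Let $K$ be a congruence class of non-straight sides with $|K|\le4$. By the second part of Lemma \ref{closed}, applied to $K$ or its complement, $K$ is a path. Let $p,q$ be its end corners.

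\begin{proposition}\label{reduce}
If $p,q$ are not balanced, then $|K|=4$, and the tiling has a model with four equal sides.
\end{proposition}

\begin{proof}
If $|K|=4$, we take $K=\{W,X,Y,Z\}$, and may assume $f>12$. If $|K|=3$ or $2$, we take $K=\{W,V,Z\}$ or $\{X,Y\}$.

The charges of $p,q$ are $\pm1$. The other charges are $0$ or $\pm2$, and can be nonzero only at the inner corners of $K$. The total is $0$. Call the other corners $\xi,\eta,\zeta$ in a suitable order. Up to sign, the charges of $(p,q,\xi,\eta,\zeta)$ are
\[
(1,-1,0,0,0),\quad(1,1,-2,-2,2),\quad(1,1,-2,0,0),\quad(1,-1,-2,2,0).
\]
In the first case $p,q$ are balanced. In the second, no degree $3$ vertex with $\zeta$ has charge $0$, and neither does $\zeta^3\rho$, $\zeta^4$ or $\zeta^5$. This contradicts Lemma \ref{count}.

\subsubsection*{Case. Charges $(1,1,-2,0,0)$}

At each vertex, the total number of $p,q$ is twice the number of $\xi$. Since $p,q$ are not balanced, some vertex has more $p$ and another has more $q$. Hence $\xi+2p\le2\pi$ and $\xi+2q\le2\pi$. By Lemma \ref{count} and the charges, both $p$ and $q$ appear at degree $3$ vertices. So either $\xi pq$ is a vertex, or both $\xi p^2,\xi q^2$ are. In either event both inequalities are equalities. Therefore $\xi p^2,\xi q^2$ are vertices, and every other vertex is $\xi pq$ or consists of $\eta,\zeta$.

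If $|K|=2$, then $\xi=\alpha$, and at each vertex with $\beta$ or $\gamma$, the two sides among $W,Z$ are glued together. So $\{W,Z\}$ is closed, contradicting Lemma \ref{closed}.

Suppose $|K|\ge3$, and a side of $K$ joins $\xi$ to an end, say $q$. At $\xi p^2$, this side is glued to the side of $K$ at $p$, whose other corner is $\eta$ or $\zeta$. This gives $q|\eta$ or $q|\zeta$, a contradiction.

There remains $|K|=4$ and $\xi=\alpha$. By \eqref{sum}, we have $\beta+\gamma=(1+\frac4f)\pi$. By Lemma \ref{count}, some degree $3$ vertex has no $\alpha$, and consists of $\beta,\gamma$. So in every angle system, $|\beta-\gamma|$ is $(\frac13-\frac4f)\pi$ or $(1-\frac{12}f)\pi$. This contradicts Lemma \ref{chord1}.

\subsubsection*{Case. Charges $(1,-1,-2,2,0)$}

Each vertex is uniquely a product of \emph{factors} $\zeta,\xi\eta,pq,\xi p^2,\eta q^2$, in which the last two do not both occur. These last two occur the same number $N>0$ of times in the tiling. Then $\zeta,\xi\eta,pq$ occur $f,f-N,f-2N$ times, and there are $3f-N$ factors in all. Since $2v=3f+4$, at least $N+4$ vertices are single factors. Such a factor has degree $\ge3$, so both $\xi p^2$ and $\eta q^2$ are vertices. With $u=\xi+\eta$ and $\phi=p+q$, we get
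\[
u+2\phi=4\pi,\quad u+2\zeta=(2+\tfrac8f)\pi.
\]
So a vertex with the factor $\xi\eta$ has no factor $pq$ and at most one $\zeta$.

Suppose $u\le\pi$. Then $2\phi>2\pi$ and $\zeta+\phi>2\pi$, so the factor $pq$ never occurs, and $2N=f$. The other $\frac f2+2$ vertices contain all $f$ corners $\zeta$, and one of them has at least two. By $\zeta>\frac12\pi$, this vertex is $\zeta^3$. Then $\zeta+u<2\pi<\zeta+2u$, and every $\zeta$ is at $\zeta^3$. Hence the two sides at $\zeta$ form a closed set. If $|K|=3$, then $\zeta=\alpha$. Some edge at $\alpha^3$ is $XY$, and its other end has the factor $pq$, a contradiction. If $|K|=4$, then the two corners of $P$ adjacent to $\zeta$ are $\xi,\eta$, or one of $\xi,\eta$ and one of $p,q$. One of $\xi p^2,\eta q^2$ then violates the parity in Lemma \ref{closed}.

Thus $u>\pi$, and a vertex with the factor $\xi\eta$ must be $\xi\eta\zeta$. For $|K|=3$, this is $\alpha\delta\epsilon$, which Lemma \ref{closed} forbids. So $|K|=4$, and
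\[
\zeta=\tfrac8f\pi,\quad u=(2-\tfrac8f)\pi,\quad\phi=(1+\tfrac4f)\pi.
\]
By $N>0$, some $\zeta$ is not at $\xi\eta\zeta$. Its vertex is $\zeta^l$ or $\zeta^lpq$, and therefore $4$ divides $f$.

If $\zeta=\alpha$, then all five factors have the same values as in (M3), which is therefore a model. Otherwise, by symmetry, we may take $\zeta=\beta$ and $p=\delta$. Since $\delta$ has charge $1$ and $\beta$ has charge $0$, the flag of $X$ at $\alpha$ is negative, for either kind of arc. So $\xi=\alpha$ and $\eta=\gamma$. This contradicts Lemma \ref{chord3}.
\end{proof}

\section{Balanced Tiling}
\label{balanced}

\begin{proposition}\label{bal}
Suppose $f>12$, the corners $p,q$ are balanced, and both paths of sides from $p$ to $q$ are closed. After renaming, one of the following holds.
\begin{enumerate}
\item[(a)] The vertices are $\alpha^k,\epsilon^m,\beta\gamma\delta$.
\item[(b)] Four sides are congruent, and there is a model with four equal sides.
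\item[(c)] $\{p,q\}=\{\beta,\gamma\}$, and $\beta\gamma\delta,\beta\gamma\epsilon$ are vertices. Every other vertex is $\alpha^k$ or consists of $m$ corners among $\delta,\epsilon$, where $\{k,m\}=\{3,4\}$ or $\{3,5\}$.
\item[(d)] $\{p,q\}=\{\beta,\gamma\}$, $f=24$ or $60$, and $\alpha^3,\beta\gamma\delta$ and one of $\delta\epsilon^2,\beta\gamma\epsilon^2$ are vertices.
\end{enumerate}
\end{proposition}

We may take $pq=\delta\epsilon$ with $\{V\}$ closed, or $pq=\beta\gamma$ with $\{X,Y\}$ closed. The proof takes four steps.

\subsubsection*{Step 1: Angles and Vertices}

The three corners other than $p,q$ can fill at most $f$ degree $3$ vertices. By Lemma \ref{count}, some $\theta pq$ is therefore a vertex. Call the remaining corners $\mu\ge\nu$. Then $\mu+\nu=(1+\frac4f)\pi$. Let $f-s$ be the number of vertices $\theta pq$.

Treat the pair $pq$ as a single block, with value $p+q$. Put $(L,S)=(\theta,pq)$ if $\theta\ge\pi$, and $(L,S)=(pq,\theta)$ otherwise. No vertex contains $L$ twice, so $f$ vertices contain $L$. Since $S\le\pi$, each of them is $LS$, $L\mu$ or $L\nu^j$. We call the other $\frac f2+2$ vertices \emph{free}. They contain $s$ blocks $S$ in total. There are three cases.
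\begin{enumerate}
\item[I.] $\mu pq$ is a vertex. Then $S=\theta=\mu$.
\item[II.] $\nu pq$ is a vertex, and $\mu pq$ is not. Then $S=\theta=\nu$, and we put $j=1$.
\item[III.] Neither is a vertex. Then $s=0$, or there are $s$ vertices $L\nu^j$, with $S=j\nu$ and $j\ge2$.
\end{enumerate}
The \emph{type} of a free vertex is obtained by replacing $S$ with $\mu$ in Case I, and with $\nu^j$ in Cases II and III. Together, the types contain exactly $f$ letters $\mu$, plus one for each vertex $pq\nu^j$ in Case I. So some type contains $\mu^2$. Its remainder has value $2\pi-2\mu<2\nu$, so this type is $\mu^3$ or $\mu^2\nu$. Accordingly, the angles and the possible types are
\begin{align}
&\mu=\tfrac23\pi,\;\nu=(\tfrac13+\tfrac4f)\pi\colon&&\mu^3,\;\nu^4,\;\mu\nu^3,\;\nu^5;\label{PA}\\
&\mu=(1-\tfrac4f)\pi,\;\nu=\tfrac8f\pi\colon&&\mu^2\nu,\;\mu\nu^{(f+4)/8},\;\nu^{f/4}.\label{EA}
\end{align}

Twice the number of free vertices is $f+4$. So some type has at most one $\mu$, unless we are in Case I and $\mu=j\nu$. This exception is impossible for \eqref{PA}, and gives $f=8j+4$ for \eqref{EA}. Hence for \eqref{PA} we have $f=24,36,60$, according as $\nu^4,\mu\nu^3,\nu^5$ occurs. For \eqref{EA}, $f$ is divisible by $4$.

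Let $t$ be the number of free vertices whose type has exactly one $\mu$. For \eqref{PA}, counting the letters $\mu$ gives $t=12$ if $f=36$, and $t=0$ otherwise.

\subsubsection*{Step 2: Case I}

Suppose $pq=\delta\epsilon$. By Lemma \ref{closed}, the sides $W,X,Y,Z$ are congruent. If $\nu\ne\alpha$, we may take $\nu=\gamma$ and $\alpha=\beta$, and Lemma \ref{exist} gives a model. If $\nu=\alpha$ and \eqref{EA} holds, then (M3) is a model. Both give (b). If $\nu=\alpha$ and \eqref{PA} holds, then there are $f-t$ ends $\alpha|\alpha$. The other ends of these edges have two corners among $\beta,\gamma$, so they are at vertices of type $\mu^3$. These vertices have only $f-t$ ends in all, and some of them belong to the sides $W,Z$, which do not contain $\alpha$. This is a contradiction.

Suppose $pq=\beta\gamma$. By Lemma \ref{closed}, a free vertex with $\alpha$ is $\alpha^k$. If $\nu=\alpha$, this rules out the types $\mu^2\nu,\mu\nu^3$, and we get (c). Otherwise we may take $\nu=\epsilon$, and $\alpha\beta\gamma,\beta\gamma\delta$ are vertices. There are fewer than $f$ vertices $\alpha\beta\gamma$, so some $\alpha$ is at a free vertex. This has type $\mu^3$, and \eqref{PA} holds. If $f=36$, then $\delta\epsilon^3$ is a vertex, contradicting Lemma \ref{nodelta}. If $f=24,60$, then every $\epsilon$ is at $\epsilon^4$ or $\epsilon^5$. So $\{V,Z\}$ is closed, and $\alpha\beta\gamma$ violates the parity of $\gamma,\delta$.

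\subsubsection*{Step 3: Position of $\mu,\nu$ in Cases II and III}

We show that $\mu,\nu$ may be assumed non-adjacent in $P$.

In Case II, the roles of $\theta,\nu$ can be exchanged. So we only need to rule out that $\mu$ is adjacent to both. In that event $\mu=\alpha$, and the non-free vertices are $\beta\delta\epsilon,\gamma\delta\epsilon$. At each of them, a side $X$ or $Y$ is glued to $W$ or $Z$. The other end of this edge is at a free vertex, where a corner $\beta$ or $\gamma$ is next to $\alpha$ across its side $W$ or $Z$. This gives $f$ distinct corners, which are all the corners $\beta,\gamma$ at free vertices. However, some vertex has type $\nu^l$ or $\mu\nu^l$ with $l\ge3$, and has such a corner that is not next to $\alpha$. This is a contradiction.

Let $r$ be the number of ends $\mu|\mu$. For \eqref{PA}, $r=f-t$ is the number of corners at the vertices $\mu^3$. For \eqref{EA}, $r$ is the number of vertices of type $\mu^2\nu$. Then $2r+t=f$ and $r+t\le\frac f2+2$, so $t\le4$. For both, we have $t<r$. In Case III, the type $\mu^2\nu$ can only be the vertex $\mu^2\nu$. Hence in Case III, and also in Case II with \eqref{PA},
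\begin{equation}\label{outside}
\text{exactly $r+t$ corners $\nu$ are not at vertices $\mu^2\nu$.}
\end{equation}

In Case III, this implies $2s\le r+t$, and so $s<r$. Suppose the corners of $P$ are $\mu,x,y,w,\nu$ in cyclic order, where $xyw=\theta pq$. Consider a tile with $\mu$ at $\mu^3$ or $\mu^2\nu$, and with $x$ at $xyw$. Its side $\mu x$ is glued to a side joining one of $\mu,\nu$ to one of $y,w$. The only such side is $\nu w$. So there is no such tile at $\mu^3$, and at most one at $\mu^2\nu$. Therefore at least $r$ corners $x$ are not at $xyw$, contradicting $s<r$.

\subsubsection*{Step 4: The Three Arrangements}

Up to symmetry, three arrangements remain for Cases II and III.

\subsubsection*{Case. $pq=\delta\epsilon$ and $(\theta,\mu,\nu)=(\alpha,\beta,\gamma)$}

If $L=\delta\epsilon$, then no vertex has two $\delta$ or two $\epsilon$. So the ends $\delta|\epsilon$ are exactly the ends of the edges $VV$.

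In Case II with \eqref{EA}, four sides are congruent by Lemma \ref{closed}, and $f=16$ by Lemma \ref{chord2}. Then (M4) is a model, and we get (b). From now on we may use \eqref{outside}, and the ends $\beta|\beta$ are at $\beta^3$ or $\beta^2\gamma$.

At these two vertices, if $L=\delta\epsilon$, then $W$ is not glued to $W$ or $Z$. If $L=\alpha$, then there is no $\alpha|\alpha$, and $X$ is not glued to $X$ or $Y$. Either way, every edge with the end $\beta|\beta$ is $WX$. Its other end $\delta|\alpha$ is at $\alpha\delta\epsilon$. The remaining edges there are $VV$ and $YZ$, and the latter has the other end $\gamma|\gamma$. So there are at least $r$ ends $\gamma|\gamma$.

Consider the maximal runs of consecutive $\gamma$ at vertices other than $\beta^2\gamma$ and the powers of $\gamma$. A run of length $l$ has $l-1$ ends $\gamma|\gamma$. By \eqref{outside}, there are at most $t$ runs. Each of the $s$ vertices $L\gamma^j$ has a run. So does each of the $t$ free vertices with one $\beta$, unless it is $\beta S^l$. Here $l\ge2$, because $\beta+S<2\pi$. Hence there are at most $\frac12s$ such exceptions. We get $s+t-\frac12s\le t$, which means $s=0$.

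Thus every vertex is $\alpha\delta\epsilon$ or consists of $\beta,\gamma$. If none has both $\beta$ and $\gamma$, then we get (a) after renaming. Otherwise one of $W,X$ is glued to one of $Y,Z$. Since $WX$ and $YZ$ occur, the four sides are congruent. Lemma \ref{exist} gives a model, and we get (b).

\subsubsection*{Case. $pq=\beta\gamma$ and $(\theta,\mu,\nu)=(\delta,\alpha,\epsilon)$}

If $s=0$, then Lemma \ref{closed} gives (a). Let $s>0$. The same lemma rules out $\alpha^2\epsilon,\alpha^2\delta$, so \eqref{PA} holds. By $j\nu=S\le\pi$, we have $j\le2$. For $f=24,60$, we get (c) if $j=1$, and (d) if $j=2$.

Let $f=36$. By Lemma \ref{closed}, a vertex of type $\mu\nu^3$ has $\beta\gamma$. So $S=\beta\gamma$, $L=\delta$, and the vertices are $\alpha^3,\beta\gamma\delta,\delta\epsilon^2,\alpha\beta\gamma\epsilon$. This list is also ruled out in \cite[Section 4]{wy2}. At $\alpha\beta\gamma\epsilon$, both $\alpha$ and $\epsilon$ lie between $\beta$ and $\gamma$. Since there is no $\delta|\delta$, the edge at $\beta|\epsilon$ is $WZ$, and the edge at $\gamma|\epsilon$ is $ZV$.

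Let $\alpha_T$ be at such a vertex. Then $\beta_T,\gamma_T$ are next to corners $\alpha$, so they are also at vertices $\alpha\beta\gamma\epsilon$. The other end of $Z_T$ is then $\epsilon_T|\delta$, and the other end of $W_T$ is $\delta_T|\gamma$. So $\delta_T$ is at $\beta\gamma\delta$, where $V_T$ is glued to $W$. The other end of $V_T$ is again $\epsilon_T|\delta$. We get two $\delta$ at one vertex, a contradiction.

\subsubsection*{Case. $pq=\beta\gamma$ and $(\theta,\mu,\nu)=(\delta,\epsilon,\alpha)$}

Again $s=0$ gives (a). Let $s>0$. By Lemma \ref{closed}, the vertex $L\alpha^j$ has $L=\beta\gamma$, and each free vertex is $\alpha^k$ or consists of $\delta,\epsilon$.

For \eqref{EA}, the type $\mu^2\nu$ must be $\delta\epsilon^2$, with $j=1$. This contradicts Lemma \ref{nodelta}. For \eqref{PA} and $f=24,60$, every $\epsilon$ is at $\epsilon^3$. So $\{V,Z\}$ is closed, and $\alpha^j\beta\gamma$ violates the parity of $\gamma,\delta$. For \eqref{PA} and $f=36$, the type $\mu\nu^3$ is $\delta^{3/j}\epsilon$. By $j\le2$, we get $j=1$. Since there is no $\alpha^k$, every $\alpha$ is at $\alpha\beta\gamma$. Then $s=f$, although $\beta\gamma\delta$ is a vertex.

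This completes the proof of Proposition \ref{bal}.

\section{Classification of Tiling}
\label{classification}

\begin{proof}[Proof of Theorem \ref{straight}]
We may assume $f>12$, and that there is a class $K$ of non-straight sides. A class of five would consist of S-curves, so $|K|\le4$. By Proposition \ref{reduce}, either there is a model or Proposition \ref{bal} applies. In (a), the tiling is a pentagonal subdivision tiling by Lemma \ref{standard}, and Lemma \ref{exist} gives a model after renaming. In (b), a model is given. In (c) and (d), the vertices and \eqref{sum} determine $\alpha,\beta+\gamma,\delta,\epsilon$, with the values in (M1) and (M2) respectively. Since $\beta,\gamma$ are balanced and $\{X,Y\}$ is closed, these pentagons are models. Now apply Lemma \ref{model}. The last statement holds because a circular arc is never an S-curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
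The constructions in the introduction give tilings, and we need to show there are no others. By Proposition \ref{reduce}, the ends $p,q$ of a class of non-straight sides are balanced. For $f>12$, Proposition \ref{bal} gives (a), (c) or (d). We first show that $f=12$ gives (a), or (c) with $k=m=3$.

\subsubsection*{Case. $f=12$}

Since no four sides are congruent, some two sides form a closed set. By Lemma \ref{closed}, we may take them to be $X,Y$. All vertices have degree $3$.

Call a vertex \emph{bad} if it consists of $\alpha$ and two corners among $\beta,\gamma$. We rule these out by an argument from \cite[Section 6]{wy2}. The two edges bounding $\alpha$ at a bad vertex lead to bad vertices. So if one of $\alpha_T,\beta_T,\gamma_T$ is at a bad vertex, then all three are, and we call $T$ bad. Each of $W_T,Z_T$ is then glued to $W$ or $Z$ of another bad tile. Hence at each end of $V_T$, the third edge is the side $V$ of a bad tile. Going around the tile across $V_T$, we find that all five of its sides are glued to $V$. This is impossible because $\{X,Y\}$ is closed.

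So Lemma \ref{relabel} applies with $k=m=3$. If it relabels no tile or every tile, we get (a) after renaming. Otherwise, in the original labels, $V$ is glued to both $W$ and $Z$. Also some edge at $\alpha^3$ is $XY$. So the congruence classes are $\{X,Y\}$ and $\{W,V,Z\}$, and $\{p,q\}=\{\beta,\gamma\}$. The mixed vertices are then $\beta\gamma\delta,\beta\gamma\epsilon$, and both occur. This is (c).

\medskip

By Lemma \ref{standard}, (a) gives a pentagonal subdivision tiling. It remains to study (c) and (d), for all $f$.

In (c), the edges at $\alpha^k$ are $XY$, so the tiles of a flower have the same orientation. Lemma \ref{relabel} relabels some but not all tiles. The orientation statement of Lemma \ref{standard} is purely combinatorial, so afterwards all tiles have the same orientation. Hence both orientations occur in the original tiling, and the relabelled tiles form whole flowers.

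In (d), Lemma \ref{model} and (M2) show that the labelled tiling is combinatorially one of the ten flip modifications. In particular, every $\alpha$ is at $\alpha^3$, and the edges there are $XY$.

In both (c) and (d), the sides $W,V,Z$ are congruent. Otherwise $\{W,V\}$ or $\{V,Z\}$ would be closed, by Lemma \ref{closed}. Parity rules out the first by $\beta\gamma\delta$, and the second by $\beta\gamma\epsilon$, $\delta\epsilon^2$ or $\beta\gamma\epsilon^2$. Moreover, the vertices determine $\beta+\gamma,\delta,\epsilon$ in every angle system, and in particular for the angles between tangents.

\subsubsection*{Case. $W,V,Z$ are straight}

In (c), we have $\delta=\epsilon$, so the flowers have the reflections described in the introduction. Reflecting the relabelled flowers gives a tiling with vertices $\alpha^k,\epsilon^m,\beta\gamma\delta$. By Lemma \ref{standard}, the original tiling is a flower modification.

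In (d), each disk that is flipped in the combinatorial description is an equilateral polygon with the same angles as in the straight tiling. So the reflection of its boundary is realised by an isometry of the disk. Undoing the flips gives a tiling with vertices $\alpha^3,\epsilon^m,\beta\gamma\delta$. By Lemma \ref{standard}, the original tiling is a flip modification.

\subsubsection*{Case. $W,V,Z$ are not straight}

These form a class of three S-curves, and we use its charges. The corner $\alpha$, the vertex $\beta\gamma\delta$ and the whole tile have charge $0$, so $\epsilon$ has charge $0$. By $\beta\gamma\epsilon$, $\delta\epsilon^2$ or $\beta\gamma\epsilon^2$, so does $\delta$. Therefore along the path from $\beta$ to $\gamma$, all three sides begin with the same sign and end with the opposite sign. It follows that they are congruent by rotations, and that two tiles glued along them have the same orientation. The same holds across the edges $XY$ at $\alpha^k$, so all tiles have the same orientation.

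This rules out (c), and leaves only $T(4\beta^2\gamma^2,2\epsilon^4)$ in (d). Then $\delta=\beta+\gamma=2\epsilon=\pi$. As explained in the introduction, a rotation moves the common boundary of the two disks $N(\epsilon^4)$ along itself by one edge. Applying it to one disk in the appropriate direction gives a tiling with vertices $\alpha^3,\epsilon^4,\beta\gamma\delta$. By Lemma \ref{standard}, the original tiling is the rotation modification.
\end{proof}

\end{document}
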